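\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqn}{\mathbb{F}_{q^n}}
\newcommand{\Fqbar}{\overline{\mathbb{F}}_q}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
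\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\cond}{Cond}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Geometric non-vanishing from a fourth moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ulmer's non-vanishing theorem for Kummer twists,
with local conditions, of the $L$-function of a Galois representation over
a function field. The original proof rests on Katz's calculation of the
monodromy of twist sheaves. We replace that calculation, and the comparison
of the different twists which follows it, by one fourth moment inequality
and one degenerate twist. The tameness hypotheses of the original theorem
turn out to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

Many arguments in arithmetic call for a twist of a given $L$-function which
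has prescribed local behavior and does not vanish at a prescribed point.
Over a function field with a fixed field of constants, non-vanishing
questions are delicate even for quadratic Dirichlet $L$-functions; see
\cite{KPS} and \cite{Shen} for recent progress. If the constants may be
enlarged, a theorem of Ulmer \cite{Ulmer} supplies such twists for Galois
representations of any degree. He used it to reduce the conjecture of Birch
and Swinnerton-Dyer in analytic rank at most 1 to a Gross-Zagier formula.
Our purpose is to give a short proof of his theorem.

Let $\CC$ be a smooth, proper, geometrically connected curve of genus $g$
over a finite field $\Fq$ of characteristic $p$, and put $F=\Fq(\CC)$ and
$F_n=\Fqn(\CC)$. Let $\rho$ be a continuous $\ell$-adic representation of
$\gal(\overline F/F)$, with $\ell\ne p$, which is ramified at finitely many
places and is absolutely irreducible over $\Fqbar(\CC)$. Let $d\ge2$ be
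prime to $p$. The following special case gives the flavor of the result.

\begin{thm}\label{thm:intro}
Suppose that $d\mid q-1$. For every sufficiently large even $n$ and every
$s_0\in\C$ there is an $f\in F_n^\times$ such that $[F_n(f^{1/d}):F_n]=d$
and $L(\rho,F_n(f^{1/d}),s)/L(\rho,F_n,s)$ is non-zero at $s=s_0$.
\end{thm}

The full result is \cite[Theorem 5.2]{Ulmer}, our Theorem~\ref{thm:main}.
It allows any $d$ prime to $p$, imposes local conditions on $f$, and lists
the exceptional situations in which a simple zero must be accepted. Ulmer
assumes that $\rho$ is tame, or else that $p\ge\deg\rho+2$ and $\rho$ is
tame at certain places. We need neither assumption.

The proof in \cite{Ulmer} lets $f$ vary in a linear system, so that the
twists by the non-trivial characters of order dividing $d$ give local
systems $V_1,\dots,V_{d-1}$. The monodromy group of each $V_i$ is quoted
from Katz's book \cite{KatzTwist}, where it is found using Lefschetz
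pencils, middle convolution, and classification theorems for linear groups.
Ulmer returns to the convolution arguments to distinguish the $V_i$ from one
another, deduces their joint monodromy, determines suitably normalized
arithmetic monodromy groups, and applies Deligne's equidistribution theorem.

We use the same family but treat $V=\bigoplus V_i$ as a whole. The argument
has three steps.
\begin{enumerate}
\item The values of a random $f$ at four points are independent. This bounds
the fourth moment of $V$, and the bound makes the Lie algebra of the
monodromy group an \emph{ideal} in the expected product of classical Lie
algebras.
\item A function with a $d$-fold zero produces a Frobenius eigenvalue of too
small a size on every $V_i$. So the ideal omits no simple factor.
\item Unforced zeroes then occupy a set of $\ell$-adic measure zero, and the
Cebotarev theorem for a finite cover finishes the proof.
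\end{enumerate}
Apart from basic \'etale cohomology, we quote only Deligne's general
theorems on weights, the Cebotarev theorem, and the standard properties of
local root numbers. As in \cite{Ulmer}, the purity of $\rho$ comes from
\cite{Lafforgue}. No monodromy calculation or classification theorem is
quoted, and no result of \cite{Ulmer} is assumed.

Several of the ideas are borrowed. That a small fourth moment constrains the
Lie algebra of an irreducible group is Larsen's alternative
\cite{KatzLarsen}. Computing moments from the independence of values is the
method of Katz's later book \cite{KatzMMP}, which also treats twists on
curves and is the closest precedent for Section~\ref{s:monodromy}. Sawin
\cite{Sawin} uses similar moments to find the joint monodromy of Dirichlet
twists. Both works use higher moments and the theorem of Guralnick and Tiep
\cite{GT}, which depends on the classification of finite simple groups. The
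use of a special fiber to rule out finite monodromy is also due to Katz
\cite{KatzSemi,KatzMMP}. The description of the forced zeroes and the choice
of local conditions follow \cite{Ulmer}, and Section~\ref{s:density} extends
the $\ell$-adic argument given there for hyperelliptic curves. Our
contribution is to run Larsen's argument on the reducible representation $V$
and to combine it with one degeneration and a uniform density argument, so
that none of the heavier tools is needed.

Section~\ref{s:example} illustrates the method.
Sections~\ref{s:prelim} and~\ref{s:forced} contain preliminaries and the
analysis of forced zeroes, and Section~\ref{s:statement} states the main
theorem. The family is constructed in Section~\ref{s:family}. The three
steps above occupy Sections~\ref{s:monodromy} and~\ref{s:density}, and the
local conditions are imposed in Section~\ref{s:end}.

\section{The hyperelliptic case}\label{s:example}

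This section is only a sketch and is not used later. Take
$\CC=\mathbb P^1$, $\rho$ trivial, and $d=2$. Let $f$ run over polynomials
of degree at most $m$, with $m\ge7$ odd, over a field $k$ with $Q$ elements
and quadratic character $\chi$. For general $f$, the normalized trace of
Frobenius on $H^1$ of the curve $y^2=f(x)$ is
$-Q^{-1/2}\sum_{x\in k}\chi(f(x))$. When the fourth power of this sum is
averaged over $f$, only the three ways of grouping four points into two
equal pairs survive. So the monodromy group has at most three independent
invariants in the fourth tensor power, and the symplectic group already has
three. It follows that the Lie algebra of the monodromy group is an ideal in
$\mathfrak{sp}_{m-1}$. The ideal is not zero, because a polynomial with a
double root gives a nodal curve, whose $H^1$ is not pure. Thus the group is
$\Sp_{m-1}$, whose elements have no common eigenvalue.

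\section{Preliminaries on twisted $L$-functions}\label{s:prelim}

\subsection{Data and conventions}\label{ss:data}
Keep $\CC$, $\rho$, and $d$ as in the introduction. Write $r=\deg\rho$, $\n$
for the conductor of $\rho$, and $|\n|$ for its support. Frobenius elements
are geometric, and a bar over a scheme denotes base change to $\Fqbar$. We
fix an isomorphism $\Qlbar\cong\C$, to which all absolute values and weights
refer.

We make the standing assumptions of \cite[3.1]{Ulmer}: $\rho$ is pure of an
integer weight $w$, and if $\rho$ is geometrically self-dual then
$\rho(w/2)$ is self-dual. Both can be arranged by twisting by a character of
$\gal(\Fqbar/\Fq)$, by \cite[VII.6]{Lafforgue} and Schur's lemma. A Tate
twist only rescales the variable in the $L$-functions, so \emph{we assume
that $w=-1$}. To recover the general case, replace $\alpha$ below by
$\alpha q^{-n(w+1)/2}$.

We call $\rho$ self-dual, symplectic, or orthogonal when $\rho(-1/2)$ is so.
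Put $\delta=1$ if $\rho$ is self-dual and $\delta=0$ otherwise. Put
$\epsilon=1$ if $\rho$ is symplectic and $\epsilon=-1$ if it is orthogonal.

Fix pairwise disjoint finite sets $S_s$, $S_i$, $S_r$ of places of $F$, and
let $S$ be their union with $|\n|$.

\begin{defn}
An element $f\in F_n^\times$ is \emph{admissible} if, for each place $v$ of
$F_n$, its class in $F_{n,v}^\times/F_{n,v}^{\times d}$
\begin{enumerate}
\item[(a)] is trivial if $v$ lies over $S_s$;
\item[(b)] generates $\OO_v^\times/\OO_v^{\times d}$ if $v$ lies over $S_i$;
\item[(c)] has valuation prime to $d$ if $v$ lies over $S_r$;
\item[(d)] has valuation divisible by $d$ if $v$ lies over
$|\n|\setminus S_r$.
\end{enumerate}
\end{defn}

These are the conditions under which \cite[3.1.9, 6.4]{Ulmer} calls $v$
split, as inert as possible, totally ramified, and unramified in
$F_n(f^{1/d})$, respectively.

\subsection{Twists}
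Fix an isomorphism $\mu_d(\Fqbar)\cong\mu_d(\Qlbar)$ and let
$J=(\Z/d\Z)\setminus\{0\}$. For $f\in F_n^\times$, consider the permutation
representation of $\gal(\overline F/F_n)$ on the $d$-th roots of $f$. Under
$\mu_d$ it splits into lines indexed by $\Z/d\Z$. Over $F_n(\mu_d)$ the
$i$-th line is the Kummer character $\chi_f^i$, and Frobenius permutes the
lines along the orbits of multiplication by $q^n$. For such an orbit
$o\subset J$, let $\sigma_{o,f}$ be the sum of the lines indexed by $o$. If
$F_n(f^{1/d})$ has degree $d$ over $F_n$, then with $T=q^{-ns}$
\begin{equation}\label{eq:factor}
\frac{L(\rho,F_n(f^{1/d}),s)}{L(\rho,F_n,s)}
=\prod_{o\subset J}L(\rho\otimes\sigma_{o,f},F_n,T).
\end{equation}
The restriction of $\chi_f$ to the inertia group $I_x$ at a point
$x\in\CC(\Fqbar)$ depends only on $\ord_xf$ modulo $d$. When $d$ is even we
write $\psi_f$ for the quadratic character $\sigma_{\{d/2\},f}$.

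\subsection{Cohomology}\label{ss:coh}
Let $j:U_f\to\CC\times\Fqn$ be a non-empty affine open subset on which
$\rho$ is unramified and $f$ is invertible. Let $Y_f\to U_f$ be the \'etale
cover $y^d=f$. We write $\FF$ for the lisse sheaf attached to $\rho$ and for
its pull-backs. Under $\mu_d$, the group $H^1_c(\overline Y_f,\FF)$ splits
into the spaces
\[
M_i(f)=H^1_c(\overline U_f,\FF\otimes\chi_f^i).
\]
The image of $M_i(f)$ in cohomology without supports is
\[
V_i(f)=H^1(\overline\CC,j_*(\FF\otimes\chi_f^i)).
\]
By Poincar\'e duality, this is also the quotient of $M_i(f)$ by the kernel
of its cup product pairing with $H^1_c(\overline Y_f,\FF^\vee(1))$. Put
$V(f)=\bigoplus_{i\in J}V_i(f)$ and $V_o(f)=\bigoplus_{i\in o}V_i(f)$, and
let $Fr_f$ denote the Frobenius of $\Fqn$ acting on $V(f)$.

Suppose that $r>1$ or that $f$ has a simple zero outside $|\n|$. Then for
$i\in J$ the representation $\rho\otimes\chi_f^i$ is geometrically
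irreducible and non-trivial, and we have the following standard facts
\cite{Milne,WeilII}.
\begin{enumerate}
\item[(a)] (Trace formula.)
$L(\rho\otimes\sigma_{o,f},F_n,T)=\det(1-T\,Fr_f\mid V_o(f))$.
\item[(b)] (Grothendieck-Ogg-Shafarevich.) With $x$ running over geometric
points,
\begin{multline}\label{eq:dim}
\dim V_i(f)=r(2g-2)+\sum_{x\in|\n|}\cond_x(\rho\otimes\chi_f^i)\\
+r\cdot\#\{x\notin|\n| : i\ord_xf\not\equiv0\bmod d\}.
\end{multline}
\item[(c)] (Duality.) If $\rho$ is self-dual, then $\FF\cong\FF^\vee(1)$,
and cup product is a non-degenerate $Fr_f$-invariant form on $V(f)$. It
pairs $V_i(f)$ with $V_{-i}(f)$ and satisfies
$\langle x,y\rangle=\epsilon\langle y,x\rangle$.
\item[(d)] (Weights \cite[1.8.1, 3.2.3]{WeilII}.) In the exact sequence
\begin{equation}\label{eq:weights}
0\to\bigoplus_{x\in\overline\CC\setminus\overline U_f}
(\rho\otimes\chi_f^i)^{I_x}\to M_i(f)\to V_i(f)\to0,
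\end{equation}
the first term has weights $\le-1$ and the last is pure of weight $0$.
\end{enumerate}

\section{Zeroes forced by duality}\label{s:forced}

\subsection{The forced factor}\label{ss:linalg}
We abstract the structure just described. Let $V=\bigoplus_{i\in J}V_i$ be a
finite-dimensional $\Qlbar$-vector space. If $\delta=1$, suppose that it
carries a form as in \ref{ss:coh}(c). Let $H$ be the group of automorphisms
of $V$ which preserve each $V_i$, and the form if there is one. Define a
connected subgroup $H'$ of $H$ by
\[
H'=\prod_{i\in J}\SL(V_i)\quad(\delta=0),\qquad
H'=\prod_{0<i<d/2}\SL(V_i)\times H'_{d/2}\quad(\delta=1).
\]
In the second case $\SL(V_i)$ acts on $V_{-i}$ by duality. The factor
$H'_{d/2}$ is present only for even $d$, and is $\SO(V_{d/2})$ if
$\epsilon=1$ and $\Sp(V_{d/2})$ if $\epsilon=-1$.

Let $\gamma$ be an automorphism of $V$ which preserves the form, if any, and
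satisfies $\gamma V_i=V_{ui}$ for all $i$, where $u\in(\Z/d\Z)^\times$. Let
$o\subset J$ be an orbit of $u$, choose $i\in o$, and put $a=\#o$ and
$N=\dim V_i$. Then
\[
P_{\gamma,o}(T):=\det(1-T\gamma\mid V_o)=\det(1-T^a\gamma^a\mid V_i).
\]
With $W=\det(-\gamma\mid V_o)$, define the \emph{forced factor}
\[
R_{\gamma,o}(T)=\begin{cases}
1-T^2&\text{if $\delta=\epsilon=1$, $o=\{d/2\}$, $N$ is even, $W=-1$,}\\
1+WT&\text{if $\delta=\epsilon=1$, $o=\{d/2\}$, $N$ is odd,}\\
1-\epsilon T^a&\text{if $\delta=1$, $o=-o$, $a>1$, $N$ is odd,}\\
1&\text{otherwise.}
\end{cases}
\]
It has simple roots, and $R_{\gamma h,o}=R_{\gamma,o}$ for $h\in H'$. When
$V=V(f)$ and $\gamma=Fr_f$ we denote it by $R_{f,o}$.

\begin{lemma}\label{lemma:linalg}
$R_{\gamma,o}$ divides $P_{\gamma,o}$. If $N\ge5$ and
$\alpha\in\Qlbar^\times$, there is an $h\in H'$ such that
$P_{\gamma h,o}/R_{\gamma,o}$ does not vanish at $\alpha^{-1}$.
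\end{lemma}

\begin{proof}
Suppose first that $\delta=0$ or $o\ne-o$. Any $s\in\SL(V_i)$ extends to an
$h\in H'$ which is trivial on the other summands of $V_o$, and then
$(\gamma h)^a=\gamma^as$ on $V_i$. This is an arbitrary matrix with a given
determinant, so it can be chosen not to have the eigenvalue $\alpha^a$.

Next let $\delta=1$ and $o=\{d/2\}$. The divisibility follows by putting
$T=\pm1$ in the identity $P_{\gamma,o}(T)=WT^NP_{\gamma,o}(1/T)$. On $V_o$,
the coset $\gamma H'$ is the symplectic group or a component of the
orthogonal group. For each $z\ne0$ it therefore contains an element whose
eigenvalues are the inverse roots of $R_{\gamma,o}$ together with pairs
$z,z^{-1}$. Take $z\ne\alpha^{\pm1}$.

Finally let $\delta=1$, $o=-o$, and $a>1$. Then $a=2b$ and
$\gamma^bV_i=V_{-i}$. The form $B(x,y)=\langle x,\gamma^by\rangle$ on $V_i$
is non-degenerate, and
$B(\gamma^ax,y)=\langle\gamma^bx,y\rangle=\epsilon B(y,x)$. In terms of
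matrices this gives
\[
P_{\gamma,o}(T)=\det(B-\epsilon T^aB^t)/\det B.
\]
If $N$ is odd then $\det(B-B^t)=0$, which proves the divisibility. Replacing
$\gamma$ by $\gamma s$, with $s$ in the factor $\SL(V_i)$ of $H'$, replaces
$B$ by $Bs$. Up to a scalar, which does not affect the displayed formula, we
can thus make $B$ any invertible matrix. Take it block diagonal, with blocks
$\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)$ and, if $N$ is
odd, one block $(1)$. Then $P_{\gamma s,o}/R_{\gamma,o}$ is a power of
$(1-\epsilon zT^a)(1-\epsilon z^{-1}T^a)$, and a general $z$ will do.
\end{proof}

\subsection{Signs}
Suppose that $d$ is even and $\rho$ is symplectic, so that $r$ is even. Put
$N(f)=\dim V_{d/2}(f)$ and $W(f)=\det(-Fr_f\mid V_{d/2}(f))$. These are the
degree and the sign of $L(\rho\otimes\psi_f,F_n,T)$. By \eqref{eq:dim}, the
parity of $N(f)$ is the same for all admissible $f\in F_n^\times$.

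\begin{lemma}\label{lemma:sign}
$W(f)$ depends only on the square classes of $f$ at the places $v$ of $F_n$
over $|\n|$. Multiplying the class at one such $v$ by a non-square unit
multiplies $W(f)$ by $(-1)^{\cond_v(\rho\otimes\psi_f)}$.
\end{lemma}

\begin{proof}
Let $\rho_0=\rho(-1/2)$, which has trivial determinant. By the product
formula \cite[3.2.1.1]{Laumon}, $W(f)=\prod_vW_v(\rho_0\otimes\psi_f)$. Here
the local root numbers are formed with a global additive character, of level
$m_v$ at $v$, say. They satisfy
\[
W_v(\psi)^2=\psi(-1),\qquad
W_v(\tau\otimes\nu)=W_v(\tau)^{\dim\nu}
\det\nu(Fr_v)^{\cond_v\tau+m_v\dim\tau}
\]
when $\psi^2=1$ and $\nu$ is unramified \cite[3.4]{Tate}. For $v$ not over
$|\n|$ we get $W_v(\rho_0\otimes\psi_f)=\psi_{f,v}(-1)^{r/2}$. Since
$\prod_v\psi_{f,v}(-1)=1$ by reciprocity,
\[
W(f)=\prod_{v\text{ over }|\n|}W_v(\rho_0\otimes\psi_f)\,
\psi_{f,v}(-1)^{r/2}.
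\]
This proves the first claim. For the second, take $\tau=\rho_0\otimes\psi_f$
and let $\nu$ be the unramified quadratic character, noting that
$\nu(-1)=1$.
\end{proof}

\section{Statement of the main theorem}\label{s:statement}

\subsection{The exceptional types}
Fix $n$, an orbit $o\subset J$ of multiplication by $q^n$, and $i\in o$, and
put $a=\#o$. We use two local hypotheses, the first only when $d$ is even.
\begin{enumerate}
\item[(A)] For admissible $f$, the exponent $\cond_v(\rho\otimes\psi_f)$ is
even at every place $v$ of $F_n$ over $|\n|\setminus(S_s\cup S_i)$.
\item[(B)] For every admissible $f$, the sum
$\sum_{x\in|\n|}\cond_x(\rho\otimes\chi_f^i)$ over geometric points is odd.
\end{enumerate}
The exponents in (A) do not depend on $f$. The sum in (B) does not depend on
$i\in o$, and it depends on $f$ only through the ramified local characters
at the places over $|\n|\cap S_r$. If $\rho$ is symplectic and (A) holds,
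Lemma~\ref{lemma:sign} shows that $W(f)$ has the same value $W$ for all
admissible $f$.

\begin{defn}
For $\alpha\in\Qlbar^\times$, the triple $(n,o,\alpha)$ is \emph{exceptional
of type}
\begin{enumerate}
\item[(i)] if $\rho$ is symplectic, $o=\{d/2\}$, (A) holds, $N(f)$ is even
for admissible $f$, $W=-1$, and $\alpha=\pm1$;
\item[(ii)] if $\rho$ is symplectic, $o=\{d/2\}$, (A) holds, $N(f)$ is odd
for admissible $f$, and $\alpha=-W$;
\item[(iii)] if it is of type (v) and (B) holds;
\item[(iv)] if it is of type (vi), $r$ is even, and (B) holds;
\item[(v)] if $\rho$ is symplectic, $o=-o$, $a>1$, and $\alpha^a=1$;
\item[(vi)] if $\rho$ is orthogonal, $o=-o$, $a>1$, and $\alpha^a=-1$.
\end{enumerate}
\end{defn}

Write $m_o(f,\alpha)$ for the multiplicity of $\alpha$ as an inverse root of
$L(\rho\otimes\sigma_{o,f},F_n,T)$.

\begin{thm}\label{thm:main}
Given the data of \ref{ss:data}, there is an $n_0$ such that the following
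hold for all $n\ge n_0$ and all $\alpha\in\Qlbar^\times$.
\begin{enumerate}
\item For each orbit $o\subset J$ of $q^n$ there is an admissible
$f\in F_n^\times$ such that $m_o(f,\alpha)=1$ if $(n,o,\alpha)$ is of one of
the types (i)--(iv), and $m_o(f,\alpha)=0$ otherwise.
\item There is a single admissible $f\in F_n^\times$ such that, for every
orbit $o\subset J$ of $q^n$, we have $m_o(f,\alpha)=1$ in types (i)--(iv),
$m_o(f,\alpha)\le1$ in types (v) and (vi), and $m_o(f,\alpha)=0$ otherwise.
\end{enumerate}
In both parts $f$ may be chosen with $[F_n(f^{1/d}):F_n]=d$.
\end{thm}

\subsection{Comparison with the original statement}
An orbit $o$ of $q$ is an orbit of $q^n$ whenever $n$ is prime to $\#o$.
Taking $\alpha=\alpha_n$ therefore gives \cite[Theorem 5.2]{Ulmer}, without
its tameness hypotheses. (The orbit $\{0\}$, whose $L$-function does not
involve $f$, is tacitly excluded there.)

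One point of wording needs comment. Hypothesis (A) is
\cite[(4.1.8.1)]{Ulmer}, and (B) stands for \cite[(4.2.3.1)]{Ulmer}. As
printed, the latter asks that each local exponent have constant parity and
that the sum of the exponents, weighted by degree, be odd. It is applied in
\cite[4.2.4, 6.5]{Ulmer} in the form (B): its failure is taken to mean that
some admissible $f$ makes the sum even. The two forms can differ only when
$|\n|\cap S_r$ contains a place of degree greater than 1, and then (B) is
the correct one. Indeed, by Lemma~\ref{lemma:linalg} and \eqref{eq:dim},
$m_o(f,\alpha)\ge1$ for \emph{every} admissible $f$ in our types (i)--(iv).
So part (1) gives the exact minimum of $m_o(f,\alpha)$ in all cases.

\section{A sheaf on the space of twists}\label{s:family}

\subsection{The parameter space}
Until the end of Section~\ref{s:density}, fix a divisor $D$ on $\CC$, not
necessarily effective, with
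\[
\deg D\ge2g+d+5.
\]
Let $\LL$ be the affine space $H^0(\CC,\OO(D))$, and put
$\Sigma=|D|\cup|\n|$ and $U=\CC\setminus\Sigma$. Consider the affine variety
\[
Y=\{(f,x,y)\in\LL\times U\times\mathbb G_m : y^d=f(x)\},
\]
which is \'etale over $\LL\times U$, and its projection $\pi:Y\to\LL$. The
fiber over $f\ne0$ is the curve $Y_f$ of \ref{ss:coh}, where $U_f$ is $U$
with the zeroes of $f$ removed. Let $\MM\subset R^1\pi_!\FF$ be the kernel
of averaging over $\mu_d$. By proper base change its stalk at $f$ is
$\bigoplus_{i\in J}M_i(f)$.

Choose a dense open $X\subset\LL$ on which the constructible sheaves $\MM$
and $R^1\pi_!\FF^\vee(1)$ are lisse. As $D$ is very ample, we may shrink $X$
so that for $f\in X$ the divisor $\operatorname{div}(f)+D$ is reduced and
disjoint from $\Sigma$.

\subsection{The sheaf $\VV$}
On $X$, let $\VV$ be the quotient of $\MM$ by the kernel of its cup product
pairing with $R^1\pi_!\FF^\vee(1)$. This sheaf is lisse and its stalk at $f$
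is $V(f)$, so it is pure of weight 0. If $\delta=1$, cup product gives a
form on $\VV$.

Thus a geometric generic stalk $V=\bigoplus_{i\in J}V_i$ of $\VV$ has the
structure of \ref{ss:linalg}, and every element of $\pi_1(X)$ acts by an
automorphism $\gamma$ of the kind considered there. A function $f\in X$ has
$\deg D$ simple zeroes in $U$, so \eqref{eq:dim} gives
$\dim V_i\ge r(\deg D-2)\ge5$.

\section{Monodromy}\label{s:monodromy}

Let $\Delta\subset\Gamma$ be the images of $\pi_1(\overline X)$ and
$\pi_1(X)$ in $\GL(V)$, and let $G\subset H$ be the Zariski closure of
$\Delta$. Because $\VV$ is pure, the identity component $G^0$ is semisimple
\cite[1.3.9, 3.4.1]{WeilII}.

\begin{thm}\label{thm:monodromy}
$G^0=H'$.
\end{thm}

The proof is given in \ref{ss:larsen}, after two propositions.

\subsection{The fourth moment}
Let $\WW$ be a lisse sheaf, pure of weight 0, on a smooth, geometrically
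connected variety $Z$ over $\Fq$. As $k$ runs over the finite extensions of
$\Fq$, and with $Q=\#k$,
\begin{equation}\label{eq:limsup}
\limsup_k\,Q^{-\dim Z}\Bigl|\sum_{z\in Z(k)}\tr(Fr_{k,z}\mid\WW)\Bigr|
=\dim H^0(\overline Z,\WW).
\end{equation}
We recall the reason. By the trace formula and \cite[3.3]{WeilII}, the
normalized sum is, up to $O(Q^{-1/2})$, the trace of Frobenius on the
geometric coinvariants of $\WW$. These agree with the invariants, by
semisimplicity. The eigenvalues have absolute value 1, so infinitely often
their powers are all close to 1.

\begin{prop}\label{prop:moment}
The space of linear maps $\End V\to\End V$ commuting with conjugation by $G$
has dimension at most $(2+\delta)(d-1)^2$.
\end{prop}

\begin{proof}
By \eqref{eq:limsup} for $\End(\End\VV)$, this dimension is
\[
\limsup_k\frac1{\#\LL(k)}\sum_{f\in X(k)}|\tr(Fr_f\mid V(f))|^4.
\]
For $x\in U(k)$ put $t(x)=\tr(Fr_{k,x}\mid\FF)$, so that
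$|t(x)|\le rQ^{-1/2}$. For $c\in k$ put $\xi(c)=\#\{y\in k:y^d=c\}-1$. The
function $\xi$ is bounded by $d$, has mean 0, and has mean square
$\kappa\le d-1$. By the trace formula, uniformly for $f\in X(k)$,
\[
\tr(Fr_f\mid V(f))=-\Theta(f)+O(Q^{-1/2}),\qquad
\Theta(f)=\sum_{x\in U(k)}t(x)\xi(f(x)).
\]
The error term comes from the points of $\Sigma$ and is bounded using
\ref{ss:coh}(d). By Minkowski's inequality and positivity, it suffices to
bound the mean of $|\Theta(f)|^4$ over \emph{all} $f\in\LL(k)$.

By Riemann-Roch, the values of $f\in\LL(k)$ at up to four distinct points of
$U(k)$ are independent and uniformly distributed. Expand $|\Theta(f)|^4$ as
a sum over quadruples of points. A quadruple in which some point occurs just
once has mean zero. The others consist of two equal pairs, so the mean of
$|\Theta|^4$ is
\[
\kappa^2\Bigl(2\bigl(\textstyle\sum_x|t(x)|^2\bigr)^2
+\bigl|\sum_xt(x)^2\bigr|^2\Bigr)+O\bigl(\sum_x|t(x)|^4\bigr).
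\]
The last term is $O(1/Q)$. Now apply \eqref{eq:limsup} on $U$ to
$\FF\otimes\FF^\vee$ and to $\FF\otimes\FF(-1)$. By Schur's lemma,
$\limsup\sum|t(x)|^2=1$ and $\limsup|\sum t(x)^2|=\delta$.
\end{proof}

\subsection{A degenerate twist}

\begin{prop}\label{prop:infinite}
For each $i\in J$, the image of $\Delta$ in $\GL(V_i)$ is infinite.
\end{prop}

\begin{proof}
Choose $f_1\in X(\Fqbar)$ and distinct points $x_0,x_1\in U(\Fqbar)$. The
divisor $D-dx_0-x_1$ has degree at least $2g$, so it has no base points.
Hence some $f_0\in\LL(\Fqbar)$ has a zero of order exactly $d$ at $x_0$, a
simple zero at $x_1$, and the same orders as $f_1$ along $\Sigma$. We work
over a finite field $k\supset\mu_d$ over which all of these are defined.

Let $b$ be the dimension of the first term of \eqref{eq:weights} for $f_1$.
Only points of $\Sigma$ contribute to it, and it is the rank of the kernel
of $\MM_i\to\VV_i$ on $X$. For $f_0$, the points of $\Sigma$ contribute the
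same amount and $x_0$ contributes $r$. So Frobenius has at least $b+r$
eigenvalues of absolute value less than 1 on $M_i(f_0)$.

Let $\Lambda\subset\LL$ be the line through $f_0$ and $f_1$. Its inverse
image $Y_\Lambda$ is a smooth affine surface, so
$H^1_c(\overline Y_\Lambda,\FF)=0$ by Artin's vanishing theorem and
Poincar\'e duality. The fibers of $\pi$ are affine curves, so
$R^0\pi_!\FF=0$. The Leray spectral sequence now gives
$H^0_c(\overline\Lambda,R^1\pi_!\FF)=0$. Thus $\MM_i|_\Lambda$ has no
section supported at a point, and $M_i(f_0)$ injects into its geometric
generic stalk, compatibly with the decomposition group at $f_0$.

The generic point of $\Lambda$ lies in $X$, so a Frobenius element of this
decomposition group gives an element $\phi\in\pi_1(X\times k)$. It has at
least $b+r$ eigenvalues of absolute value less than 1 on the stalk of
$\MM_i$, and hence at least one on $V_i$. By contrast, the Frobenius
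$\phi_1$ of $f_1\in X(k)$ has only eigenvalues of absolute value 1 on $V_i$.
The elements $\phi^{-m}\phi_1^m$ all lie in $\pi_1(\overline X)$. If this
group had finite image in $\GL(V_i)$, two of them would agree on $V_i$. Then
$\phi^m=\phi_1^m$ on $V_i$ for some $m>0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:monodromy}}\label{ss:larsen}
Let $e_i$ be the projection of $V$ onto $V_i$, and if $\delta=1$ let $A^*$
denote the adjoint of $A\in\End V$. For $i,j\in J$, the maps
\[
A\mapsto e_iAe_j,\qquad A\mapsto\tr(e_iA)e_j,\qquad
A\mapsto(e_iAe_j)^*\ \ (\text{if }\delta=1)
\]
commute with conjugation by $H$. There are $(2+\delta)(d-1)^2$ of them, and
we claim that they are linearly independent. Consider a relation with
coefficients $a_{ij}$, $b_{ij}$, $c_{ij}$ respectively. On an $A=e_iAe_j$ of
rank one it reads
\[
a_{ij}A+c_{ij}A^*+\tr(A)\sum_mb_{im}e_m=0,
\]
the middle term being absent if $\delta=0$. Take $j=i$ and $\tr A=1$. Since
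each $e_m$ has rank greater than 2, all $b_{im}$ vanish. Then $a_{ij}$ and
$c_{ij}$ vanish too, since $A$ can be chosen so that $A$ and $A^*$ have
different images.

By Proposition~\ref{prop:moment}, it follows that every $G$-equivariant map
$\End V\to\End V$ is $H$-equivariant. Since $G$ is reductive, its Lie
algebra $\Lg\subset\End V$ is the image of a $G$-equivariant projection.
Therefore $\Lg$ is stable under $H$, and so it is an ideal of $\Lie H$.
Being semisimple, it lies in the derived algebra $\Lie H'$.

As $\dim V_i\ge5$, each factor of $H'$ has a simple Lie algebra, and $\Lg$
is the sum of some of these. If one were missing, $\Lg$ would act trivially
on some $V_i$, contrary to Proposition~\ref{prop:infinite}. \qed

\section{Density}\label{s:density}

\begin{thm}\label{thm:density}
As $n\to\infty$, the proportion of $f\in\LL(\Fqn)$ with the following
property tends to 1, uniformly in $\alpha\in\Qlbar^\times$: the function $f$
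lies in $X$, and for every orbit $o\subset J$ of $q^n$ the polynomial
$L(\rho\otimes\sigma_{o,f},F_n,T)/R_{f,o}(T)$ is non-zero at $\alpha^{-1}$.
\end{thm}

\begin{proof}
The complement of $X$ accounts for a proportion $O(q^{-n})$. An $\ell$-adic
field has finitely many extensions of each degree, so all eigenvalues of
elements of the compact group $\Gamma$ lie in $\OO_E^\times$ for one finite
extension $E$ of $\mathbb Q_\ell$. We may assume that
$\alpha\in\OO_E^\times$.

For $\gamma\in\Gamma$, let $P^{\rm red}_\gamma$ be the product of
$P_{\gamma,o}/R_{\gamma,o}$ over the orbits $o$ of $\gamma$ on $J$. It is a
class function. It is also continuous, because the orbits and the forced
factors are locally constant in $\gamma$. Hence
\[
\Omega=\{(\gamma,\alpha)\in\Gamma\times\OO_E^\times :
P^{\rm red}_\gamma(\alpha^{-1})=0\}
\]
is compact. Write $\Omega_\alpha\subset\Gamma$ for its fiber over $\alpha$.
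By \ref{ss:coh}(a), we must show that few Frobenius elements lie in
$\Omega_\alpha$. Let $\mu$ be the Haar probability measure on $\Delta$.

We first show that $\mu(\Delta\cap\gamma^{-1}\Omega_\alpha)=0$ for all
$\gamma$ and $\alpha$. By Theorem~\ref{thm:monodromy}, each component of $G$
has the form $h_0H'$ with $h_0\in\Delta$. By Lemma~\ref{lemma:linalg}, the
function $h\mapsto P^{\rm red}_{\gamma h_0h}(\alpha^{-1})$ is a product of
non-zero regular functions on the irreducible variety $H'$. So
$\Delta\cap\gamma^{-1}\Omega_\alpha$ lies in a subvariety of $G$ of smaller
dimension, and such a subvariety has measure zero. Indeed, let $Z\subset G$
be an irreducible closed subvariety of least dimension with
$\mu(\Delta\cap Z)>0$. Distinct $\Delta$-translates of $Z$ meet in sets of
measure zero, so there are finitely many of them. Their union is closed and
$\Delta$-stable, hence equal to $G$, and so $\dim Z=\dim G$.

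Next we make this uniform. Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be
open normal subgroups of $\Gamma$ with trivial intersection. The functions
\[
\lambda_m(\gamma,\alpha)=\mu(\Delta\cap\gamma^{-1}\Omega_\alpha\Gamma_m)
\]
decrease pointwise to 0, since $\Omega_\alpha$ is closed. They are upper
semicontinuous: $\lambda_m$ depends on $\gamma$ only modulo $\Gamma_m$, and
the compactness of $\Omega$ gives
$\Omega_{\alpha'}\subset\Omega_\alpha\Gamma_m$ for $\alpha'$ near $\alpha$.
Given $\eta>0$, the compact sets $\{\lambda_m\ge\eta\}$ are thus nested with
empty intersection. So we may fix an $m$ with $\lambda_m<\eta$ everywhere.

Finally, apply the Cebotarev theorem \cite[9.7.13]{KS} to the finite
quotient $\Gamma/\Gamma_m$ of $\pi_1(X)$. It says that the proportion of
$f\in X(\Fqn)$ whose Frobenius lies in the conjugation-invariant set
$\Omega_\alpha\Gamma_m$ is $\lambda_m(\gamma_n,\alpha)+O(q^{-n/2})$. Here
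$\gamma_n$ is the image of any element of $\pi_1(X)$ inducing the Frobenius
of $\Fqn$, and the implied constant depends only on $X$ and the finite
quotient. For large $n$ this is less than $2\eta$ for every $\alpha$.
\end{proof}

\section{Local conditions and the end of the proof}\label{s:end}

\subsection{Prescribing local classes}\label{ss:local}
Fix a place $\pp\notin S$ of $F$ whose degree is odd and at least
$2g+d+5+d\deg S$. Given $n$, choose $m\in\{1,2\}$ and, for each place $v$ of
$F_n$ over $S$, any class $c_v\in F_{n,v}^\times/F_{n,v}^{\times d}$. Let
$e_v\in\{0,\dots,d-1\}$ represent the valuation of $c_v$, and put
\[
D=m\pp-\sum_ve_vv.
\]

\begin{prop}\label{prop:local}
There is an $n_0$ such that for all $n\ge n_0$, all choices of $m$ and
$(c_v)$, and all $\alpha\in\Qlbar^\times$, some $f\in F_n^\times$ has the
following properties:
\begin{enumerate}
\item[(a)] $f$ has class $c_v$ at each $v$ over $S$;
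\item[(b)] $\operatorname{div}(f)+D$ is effective, reduced, and disjoint
from $S\cup\{\pp\}$;
\item[(c)] for every orbit $o\subset J$ of $q^n$, $m_o(f,\alpha)$ is 1 if
$R_{f,o}(\alpha^{-1})=0$ and is 0 otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\deg D\ge2g+d+5+\deg S$. Expand $f\in\LL(\Fqn)$ in a uniformizer at
each $v$ over $S$. By Riemann-Roch, the coefficients of order $e_v$ are
independent and uniformly distributed in the residue fields. If the
coefficient at $v$ lies in a suitable coset of the non-zero $d$-th powers,
then $f$ has valuation $e_v$ and class $c_v$. This happens at all $v$ for a
proportion at least $(2d)^{-\deg S}$ of the $f$.

As $n$ and the choices vary, only finitely many divisors $D$ on
$\overline\CC$ occur. Apply Theorem~\ref{thm:density} to each of them, over
its field of definition. For large $n$, one of the $f$ just counted has the
property stated there. This gives (b), and it gives (c) because $R_{f,o}$
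has simple roots.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose classes $c_v$ satisfying the conditions of admissibility, and take
$f$ from Proposition~\ref{prop:local}. It has a simple zero, so
$[F_n(f^{1/d}):F_n]=d$. It remains to see when $R_{f,o}(\alpha^{-1})=0$, and
to adjust $m$ and the $c_v$ where this can be avoided. Outside the following
two cases, $R_{f,o}=1$ and $(n,o,\alpha)$ is not exceptional.

\subsubsection{The case where $o=\{d/2\}$ and $\rho$ is symplectic}
If (A) holds, then by definition $R_{f,o}(\alpha^{-1})=0$ exactly in types
(i) and (ii). Suppose that (A) fails at $v$. Multiplying $c_v$ by a
non-square unit preserves admissibility and the parity of $N(f)$, and by
Lemma~\ref{lemma:sign} it changes the sign $W(f)$. So we may choose the
classes to give $W(f)=1$ if $N(f)$ is even, and $W(f)\ne-\alpha$ if $N(f)$
is odd. Then $R_{f,o}(\alpha^{-1})\ne0$.

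\subsubsection{The case where $o=-o$, $a=\#o>1$, and $\rho$ is self-dual}
Let $i\in o$. Here $R_{f,o}(\alpha^{-1})=0$ if and only if
$\alpha^a=\epsilon$ and $\dim V_i(f)$ is odd. The first condition defines
types (v) and (vi). In types (iii) and (iv) the second holds as well, by
\eqref{eq:dim}. So far we have made a choice only for the single orbit
$\{d/2\}$, and therefore part (2) is proved.

For part (1) we must also make $\dim V_i(f)$ even when $r$ is odd or (B)
fails. If $r$ is even and (B) fails, take the $c_v$ to be the classes of an
admissible function violating (B), and use \eqref{eq:dim}. If $r$ is odd,
fix the $c_v$ and compare $m=1$ with $m=2$. In the second case $f$ has
$\deg\pp$ more simple zeroes. The points over $\pp$ are counted in
\eqref{eq:dim} in both cases, because $2i\not\equiv0\bmod d$. The two
dimensions thus differ by the odd number $r\deg\pp$, and one of them is
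even. \qed

\subsection{Proof of Theorem~\ref{thm:intro}}
Twisting $\rho$ by a character of $\gal(\Fqbar/\Fq)$ only translates $s$, so
we may assume the conventions of \ref{ss:data}. Take $S_s$, $S_i$, $S_r$
empty and $\alpha=q^{ns_0}$. All orbits are singletons, so only types (i)
and (ii) can occur. These require that $\rho$ be symplectic and that (A)
hold, which now means that every exponent of $\n$ is even. We may then
compute with the admissible function $f=1$. The degree $N(1)$ is even by
\eqref{eq:dim}. The sign $W$ is the $n$-th power of the determinant of the
Frobenius of $\Fq$ on the orthogonal space $H^1(\overline\CC,j_*\FF)$, so
$W=1$ for even $n$. Thus no triple with $n$ even is exceptional, and the
theorem follows from Theorem~\ref{thm:main}(2) and \eqref{eq:factor}. \qed

\end{document}
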